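\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Ric}{\mathrm{Ric}}

\title[Cahen--Gutt moment map and a Weitzenb\"ock formula]{Cahen--Gutt moment map, a Weitzenb\"ock formula and reductiveness of the automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Futaki and Ono that a K\"ahler metric with non-negative Ricci curvature and constant Cahen--Gutt momentum on a compact manifold forces the reduced Lie algebra of holomorphic vector fields to be reductive. The proof uses only the Ricci and Bianchi identities and integration by parts. The same computation gives the eigenspace decomposition for Cahen--Gutt extremal K\"ahler metrics.
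\end{abstract}

\maketitle

\section{Introduction.}

A star product on a symplectic manifold $(M,\omega)$ of dimension $2m$ is an associative product on $C^\infty(M)[[\nu]]$, given by bidifferential operators and with unit $1$, such that
$$ f\ast h = fh + O(\nu), \qquad f\ast h - h\ast f = \nu\{f,h\} + O(\nu^2). $$
Fedosov \cite{Fed} constructed a star product $\ast_\nabla$ from any symplectic connection $\nabla$. Throughout this paper $M$ is compact and connected. Following \cite{CFS}, a star product is said to be closed when every $\ast$-commutator has integral zero against $\omega^m$.

Cahen and Gutt \cite{CG} attached to $\nabla$ a function $\mu(\nabla)$ on $M$, recalled in \eqref{mu} below, and proved that $\mu$ is a moment map on the space of symplectic connections. La Fuente-Gravy \cite{LFG1} proved that if $\ast_\nabla$ is closed then $\mu(\nabla)$ is constant. For the Levi-Civita connection of a K\"ahler metric, this condition resembles constancy of the scalar curvature, and both classical obstructions to the latter have counterparts. They concern the reduced Lie algebra $\mathfrak g$, formed by those holomorphic vector fields which are the $(1,0)$-gradient $\grad' f$ of a complex valued function $f$. The counterpart of the Futaki character was found in \cite{LFG2}. The counterpart of the theorem of Matsushima \cite{Mat} and Lichnerowicz \cite{Lic} is the following result, of which we give a new proof.

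\begin{thm}[Futaki--Ono \cite{FO}]\label{main}
Suppose that a compact complex manifold $M$ carries a K\"ahler metric whose Ricci curvature is non-negative and whose Levi-Civita connection $\nabla$ has constant $\mu(\nabla)$. Then $\mathfrak g$ is the complexification of the Lie algebra of Hamiltonian Killing vector fields, and hence is reductive. Consequently, when $\mathfrak g$ is not reductive, $\ast_\nabla$ fails to be closed for every K\"ahler metric on $M$ with non-negative Ricci curvature.
\end{thm}

Futaki and Ono deduce this from a structure theorem in the style of Calabi \cite{Cal}. Adapting an argument of Wang \cite{Wang}, they study the squared norm of $\mu$ on the space of complex structures by means of a sixth order operator $\mathcal L$. Diez and Ratiu \cite{DR} later recovered the structure theorem from a general theory of moment maps in infinite dimensions. Both approaches rest on the theorem of Cahen and Gutt and on the action of Hamiltonian vector fields on connections.

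We work instead with one fixed metric, as Lichnerowicz did for the scalar curvature. A Weitzenb\"ock formula (Proposition \ref{W}) writes a certain bilinear form $B(f,h)$ as two symmetric terms plus $\int_M T_{p\bar l}f_lh_{\bar p}$, where $T$ is an explicit tensor whose divergence is half the gradient of $\mu(\nabla)$. So $B$ is symmetric when $\mu(\nabla)$ is constant. If $\grad' f$ is holomorphic, then $B(\bar f,f)$ vanishes trivially. Hence $B(f,\bar f)$ vanishes, and the curvature assumption makes $\grad'\bar f$ holomorphic. We use neither the moment map property nor any variation of the connection or of the complex structure. The only result quoted is that of \cite{LFG1} above, and it enters only in the last sentence of Theorem \ref{main}.

Two ingredients are due to earlier authors. First, $2B$ is the bilinear form of the operator $\mathcal L$, and Corollary \ref{skew} is equivalent to \cite[Lemma 4.4]{FO}, which is derived there from the equivariance of the moment map. Secondly, the use of the Ricci curvature in Lemma \ref{pos} is that of \cite[Lemma 4.9]{FO}, and goes back to \cite[Proposition 17]{LFG1}. Our contribution is the explicit formula, which replaces the moment map theory by a direct calculation.

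In section 2 we introduce $T$ and compute its divergence. Section 3 contains the Weitzenb\"ock formula. In section 4 we prove Theorem \ref{main} and then treat extremal metrics.

\section{Cahen--Gutt moment map as a divergence.}

Let $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ be a K\"ahler form and $\nabla$ its Levi-Civita connection. We take components in a unitary frame $\{e_i\}$, and sum over any index which occurs once with a bar and once without. Covariant derivatives follow a comma, in the order in which they are taken. For functions the comma is dropped, so that $f_{ij\bar k}=\nabla_{\bar k}\nabla_j\nabla_i f$, and $\Delta f=f_{i\bar i}$. Integrals are taken against $\omega^m/m!$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ we put
\begin{gather*}
R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l),\qquad R_{i\bar j}=R_{i\bar jk\bar k},\qquad S=R_{i\bar i},\\
|\Ric|^2=R_{i\bar j}R_{j\bar i},\qquad |R|^2=R_{i\bar jk\bar l}R_{j\bar il\bar k}.
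\end{gather*}

Two unbarred covariant derivatives commute, and so do two barred ones. For mixed derivatives we have $f_{i\bar j}=f_{\bar ji}$ and the Ricci identities
\begin{equation}\label{ricci}
t_{i,j\bar k}-t_{i,\bar kj}=R_{i\bar lj\bar k}\,t_l,\qquad
t_{\bar i,j\bar k}-t_{\bar i,\bar kj}=-R_{l\bar ij\bar k}\,t_{\bar l},
\end{equation}
with one such term for each index of a general tensor. The Bianchi identities say that $R_{i\bar jk\bar l}$ and its first covariant derivatives are symmetric in the unbarred indices and in the barred indices. In particular
\begin{equation}\label{bianchi}
R_{i\bar lj\bar k,\bar j}=R_{i\bar l,\bar k}=R_{i\bar k,\bar l},\qquad R_{i\bar k,k}=S_i .
\end{equation}

In real indices, raised by means of $\omega$, the Cahen--Gutt momentum is defined by
\begin{equation}\label{mu}
\mu=\mu(\nabla)=\nabla_a\nabla_b\Ric^{ab}-\tfrac12\Ric_{ab}\Ric^{ab}+\tfrac14\underline R_{abcd}\underline R^{abcd},
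\end{equation}
where $\underline R(X,Y,Z,W)=\omega(R(X,Y)Z,W)$. Its K\"ahler form below is known (compare \cite[section 3.1]{LFG2}), but we need the constants.

\begin{lem}\label{muK}
We have $\mu=2\Delta S-|\Ric|^2+|R|^2$.
\end{lem}

\begin{proof}
Raising an index with $\omega$ in place of $g$ produces a factor $\pm\sqrt{-1}$, with opposite signs for barred and unbarred indices. Each non-zero component of $\Ric$ or $\underline R$ has equally many indices of the two kinds, so we may use $g$ in \eqref{mu}. The first contraction is then $R_{i\bar j,j\bar i}+R_{i\bar j,\bar ij}=2\Delta S$, by \eqref{bianchi}. The other two are the Riemannian squared norms of $\Ric$ and $\underline R$. Since $\underline R_{i\bar jk\bar l}=\sqrt{-1}R_{i\bar jk\bar l}$, and each pair of indices can occur in two orders, these norms are $2|\Ric|^2$ and $4|R|^2$.
\end{proof}

We define a Hermitian tensor $T$ by
\begin{equation}\label{T1}
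T_{p\bar l}=S_{p\bar l}-R_{p\bar lj\bar k}R_{k\bar j}+R_{p\bar ik\bar j}R_{i\bar lj\bar k}.
\end{equation}
By \eqref{bianchi} and \eqref{ricci},
$$ S_{p\bar l}-R_{p\bar l,\bar kk}=R_{p\bar k,k\bar l}-R_{p\bar k,\bar lk}=R_{p\bar lj\bar k}R_{k\bar j}-R_{p\bar q}R_{q\bar l}, $$
so that we also have
\begin{equation}\label{T2}
T_{p\bar l}=R_{p\bar l,\bar kk}-R_{p\bar q}R_{q\bar l}+R_{p\bar ik\bar j}R_{i\bar lj\bar k}.
\end{equation}

\begin{lem}\label{div}
We have $T_{p\bar l,\bar p}=\frac12\mu_{\bar l}$ and $T_{p\bar l,l}=\frac12\mu_p$.
\end{lem}

\begin{proof}
By the Bianchi identities, the three terms in \eqref{T1} have divergences
\begin{align*}
S_{p\bar l\bar p}&=(\Delta S)_{\bar l},\\
(R_{p\bar lj\bar k}R_{k\bar j})_{,\bar p}&=R_{j\bar k,\bar l}R_{k\bar j}+R_{i\bar lj\bar k}R_{k\bar j,\bar i},\\
(R_{p\bar ik\bar j}R_{i\bar lj\bar k})_{,\bar p}&=R_{k\bar j,\bar i}R_{i\bar lj\bar k}+R_{p\bar ik\bar j}R_{i\bar pj\bar k,\bar l}.
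\end{align*}
The two copies of $R_{i\bar lj\bar k}R_{k\bar j,\bar i}$ cancel, leaving
$$ T_{p\bar l,\bar p}=\bigl(\Delta S-\tfrac12|\Ric|^2+\tfrac12|R|^2\bigr)_{\bar l}. $$
By Lemma \ref{muK} this is the first identity. The second is its complex conjugate.
\end{proof}

\section{A Weitzenb\"ock formula.}

For complex valued smooth functions $f$ and $h$ we consider the complex bilinear form
\begin{equation}\label{B}
B(f,h)=\int_M\bigl(f_{ij\bar k}\,h_{\bar i\bar jk}+R_{p\bar l}\,f_{lk}\,h_{\bar p\bar k}\bigr).
\end{equation}

\begin{prop}\label{W}
On any compact K\"ahler manifold,
$$ B(f,h)=\int_M\bigl((\Delta f)_i(\Delta h)_{\bar i}-R_{i\bar lj\bar k}\,f_{l\bar j}\,h_{k\bar i}+T_{p\bar l}\,f_l\,h_{\bar p}\bigr). $$
\end{prop}

\begin{proof}
The identities \eqref{ricci} and their traces give
\begin{align*}
f_{ij\bar k}&=f_{\bar kij}+R_{i\bar lj\bar k}f_l, & f_{lk\bar k}&=(\Delta f)_l+R_{l\bar q}f_q,\\
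h_{\bar i\bar jk}&=h_{k\bar i\bar j}+R_{p\bar ik\bar j}h_{\bar p}, & h_{\bar i\bar jj}&=(\Delta h)_{\bar i}+R_{p\bar i}h_{\bar p}.
\end{align*}
The first of these splits $B(f,h)$ into three integrals, which we integrate by parts. Using $f_{\bar kijk}=(\Delta f)_{ij}$ in the first integral and \eqref{bianchi} in the second, we find
\begin{align*}
\int_M f_{\bar kij}h_{\bar i\bar jk}
&=-\int_M(\Delta f)_{ij}h_{\bar i\bar j}
=\int_M\bigl((\Delta f)_i(\Delta h)_{\bar i}+R_{p\bar l}(\Delta f)_lh_{\bar p}\bigr),\\
\int_M R_{i\bar lj\bar k}f_lh_{\bar i\bar jk}
&=\int_M\bigl(-R_{p\bar l,\bar k}f_lh_{\bar pk}-R_{i\bar lj\bar k}f_{l\bar j}h_{k\bar i}+R_{p\bar ik\bar j}R_{i\bar lj\bar k}f_lh_{\bar p}\bigr),\\
\int_M R_{p\bar l}f_{lk}h_{\bar p\bar k}
&=\int_M\bigl(-R_{p\bar l,\bar k}f_{lk}h_{\bar p}-R_{p\bar l}(\Delta f)_lh_{\bar p}-R_{p\bar q}R_{q\bar l}f_lh_{\bar p}\bigr).
\end{align*}
In the sum, the terms $R_{p\bar l}(\Delta f)_lh_{\bar p}$ cancel. The two terms containing $R_{p\bar l,\bar k}$ combine into
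$$ -\int_M R_{p\bar l,\bar k}\,(f_lh_{\bar p})_{,k}=\int_M R_{p\bar l,\bar kk}\,f_lh_{\bar p}. $$
The coefficient of $f_lh_{\bar p}$ is now the right hand side of \eqref{T2}.
\end{proof}

\begin{cor}\label{skew}
We have
$$ B(f,h)-B(h,f)=\frac12\int_M(\mu_lf_{\bar l}-\mu_{\bar l}f_l)\,h. $$
In particular $B$ is symmetric if $\mu$ is constant.
\end{cor}

\begin{proof}
The first term in Proposition \ref{W} integrates to $-\int_M\Delta f\,\Delta^2h$, which is symmetric in $f$ and $h$. The second term is symmetric because $R_{i\bar lj\bar k}=R_{j\bar ki\bar l}$. For the third, Lemma \ref{div} gives
\begin{align*}
\int_MT_{p\bar l}f_lh_{\bar p}&=-\int_M\bigl(T_{p\bar l}f_{l\bar p}+\tfrac12\mu_{\bar l}f_l\bigr)h,\\
\int_MT_{p\bar l}h_lf_{\bar p}&=-\int_M\bigl(T_{p\bar l}f_{l\bar p}+\tfrac12\mu_pf_{\bar p}\bigr)h,
\end{align*}
and we subtract.
\end{proof}

\section{Reductiveness and Cahen--Gutt extremal K\"ahler metrics.}

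The vector field $\grad'f=f_{\bar i}e_i$ is holomorphic exactly when $f$ belongs to
$$ \mathfrak e=\{\,f\in C^\infty(M,\bfC)\ |\ f_{\bar i\bar j}=0\,\}. $$
Thus $\grad'$ maps $\mathfrak e$ onto $\mathfrak g$, and its kernel consists of the constants. From \eqref{B} we see that
\begin{equation}\label{zero}
B(h,f)=0\quad\text{for all } f\in\mathfrak e \text{ and all } h.
\end{equation}

For a real function $u$, the Hamiltonian vector field $X_u$ has $(1,0)$-part $-\sqrt{-1}\,\grad'u$. It preserves $\omega$, so it is Killing if it is holomorphic, and the converse is a standard fact on compact K\"ahler manifolds. The Lie algebra $\mathfrak k$ of Hamiltonian Killing vector fields therefore consists of the $X_u$ with $u\in\mathfrak e$ real. Taking $(1,0)$-parts preserves the brackets of holomorphic vector fields, and $\grad'(u+\sqrt{-1}v)=0$ only when $u$ and $v$ are constant. Hence we have an isomorphism of Lie algebras
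\begin{equation}\label{k}
\mathfrak k\otimes\bfC\cong\grad'(\mathfrak e\cap\overline{\mathfrak e})\subset\mathfrak g .
\end{equation}
The $L^2$-inner product of vector fields is an invariant inner product on $\mathfrak k$, so $\mathfrak k\otimes\bfC$ is reductive.

\begin{lem}\label{pos}
If the Ricci curvature is non-negative then $B(f,\bar f)\ge0$ for every $f$, with equality if and only if $\bar f\in\mathfrak e$.
\end{lem}

\begin{proof}
Both terms of
$$ B(f,\bar f)=\int_M\bigl(f_{ij\bar k}\overline{f_{ij\bar k}}+R_{p\bar l}f_{lk}\overline{f_{pk}}\bigr) $$
are non-negative. If $B(f,\bar f)=0$ then $f_{ij\bar k}=0$, and so
$$ \int_M f_{ij}\overline{f_{ij}}=-\int_M f_{ij\bar j}\overline{f_i}=0. $$
Thus $f_{ij}=0$, that is, $\bar f\in\mathfrak e$. The converse is \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\mathfrak e$. Since $\mu$ is constant, Corollary \ref{skew} and \eqref{zero} give
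$$ B(f,\bar f)=B(\bar f,f)=0, $$
and Lemma \ref{pos} gives $\bar f\in\mathfrak e$. Hence $\mathfrak e=\overline{\mathfrak e}$, and $\mathfrak g\cong\mathfrak k\otimes\bfC$ by \eqref{k}. The last assertion follows because $\mu(\nabla)$ is constant whenever $\ast_\nabla$ is closed \cite{LFG1}.
\end{proof}

Following \cite{FO}, a K\"ahler metric is called Cahen--Gutt extremal if $\grad'\mu$ is holomorphic. For such metrics our computation also gives the decomposition in \cite[Theorem 4.11]{FO}.

\begin{thm}\label{extremal}
For a Cahen--Gutt extremal K\"ahler metric with non-negative Ricci curvature, let $\mathfrak g_\lambda$ be the $\lambda$-eigenspace of $-\mathrm{ad}(\grad'\mu)$ in $\mathfrak g$. Then
$$ \mathfrak g=\mathfrak g_0\oplus\bigoplus_{\lambda>0}\mathfrak g_\lambda,\qquad
\mathfrak g_0\cong\mathfrak k\otimes\bfC,\qquad
[\mathfrak g_\lambda,\mathfrak g_{\lambda'}]\subset\mathfrak g_{\lambda+\lambda'}, $$
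and $\grad'\mu$ is central in $\mathfrak g_0$.
\end{thm}

\begin{proof}
For $f\in\mathfrak e$ put $Df=\mu_lf_{\bar l}-\mu_{\bar l}f_l$. Since $f_{\bar l\bar k}=\mu_{\bar l\bar k}=0$, we have
$$ (Df)_{\bar k}=f_{\bar l}\,\mu_{\bar kl}-\mu_{\bar l}\,f_{\bar kl},\quad\text{that is,}\quad
\grad'Df=-[\grad'\mu,\grad'f]. $$
So $D$ acts on the finite dimensional space $\mathfrak e$ and induces $-\mathrm{ad}(\grad'\mu)$ on $\mathfrak g$. By Corollary \ref{skew} and \eqref{zero},
$$ \int_M(Df)\,\bar f=2B(f,\bar f). $$
By Lemma \ref{pos}, $D$ is therefore a non-negative Hermitian operator on $\mathfrak e$ with kernel $\mathfrak e\cap\overline{\mathfrak e}$. Diagonalizing $D$ and using \eqref{k}, we obtain the first two assertions. The third follows from the Jacobi identity, and the last from the definition of $\mathfrak g_0$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.11]{FO} the eigenspaces are labelled by $\mathrm{ad}(\grad'\mu)$. The sign above is the one given by Corollary \ref{skew}, and it agrees with \cite[Lemma 4.4]{FO}. That theorem also contains maximality statements, which play no role in Theorem \ref{main} and which we do not reprove.
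\end{rem}

\begin{ex}
On $\bfC\bfP^m$ with $R_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$, formula \eqref{T1} gives $T_{p\bar l}=(1-m^2)g_{p\bar l}$. If $\Delta f=-\lambda f$ and $\int_M|f|^2=1$, then Proposition \ref{W} reads
$$ B(f,\bar f)=\lambda^3-2\lambda^2+(1-m^2)\lambda=\lambda(\lambda-m-1)(\lambda+m-1). $$
By Lemma \ref{pos}, every non-zero eigenvalue is at least $m+1$, and the eigenfunctions for $\lambda=m+1$ are potentials of holomorphic vector fields. This agrees with the known spectrum of the Fubini--Study metric.
\end{ex}

\end{document}
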